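# Elementary proofs of the entropy theorems for magnetic flows on 2-step nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein proved two theorems about left-invariant magnetic flows on 2-step nilmanifolds. The topological entropy is zero if the field is rational and vanishes on the derived algebra. Without the vanishing condition, it can be positive on arbitrarily high energy levels. We give short self-contained proofs of both, in stronger form. The first follows from a polynomial bound on the derivative of the flow, and needs no rationality. For the second, an algebraic identity places any trigonometric polynomial flow on a torus inside the Euler equation of such a system. The intermediate value theorem then supplies a torus flow with positive entropy.

## 1. Results and previous work

Let $G$ be a simply connected 2-step nilpotent Lie group with Lie algebra $\mathfrak g$, let $\Gamma<G$ be discrete and cocompact, and put $M=\Gamma\backslash G$. Fix a left-invariant metric and a closed left-invariant 2-form $\sigma$. The *magnetic flow* is the Hamiltonian flow of $H=\frac12|\lambda|^2$ on $T^*M$, for the canonical symplectic form plus the pullback of $\sigma$. Write $h(E)$ for its topological entropy on $\{H=E\}$.

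**Theorem A.** *If $\sigma(\mathfrak g,[\mathfrak g,\mathfrak g])=0$, then $h(E)=0$ for every $E>0$. In particular, this holds if $\sigma$ is exact on $M$.*

**Theorem B.** *There is a 2-step nilmanifold with a left-invariant metric and a left-invariant magnetic field such that, for every $E>15/2$,*
$$h(E)\ \ge\ \frac{\log 2}{\pi}\Big(\sqrt{2E/15}-1\Big)^{1/2}\ >\ 0 .$$

**Previous work.** Butler [B1] proved Theorem A for $\sigma=0$. Epstein [E] proved it on the unit cotangent bundle when $\sigma$ represents a rational cohomology class. He also gave an example with $h(E)>0$ for an unbounded set of energies. I know of no other proofs of his two theorems.

Epstein passes to a central extension of $G$ and constructs a lattice in it, which is where rationality enters. He recovers the magnetic flow by symplectic reduction from the geodesic flow of the resulting circle bundle, and compares entropies by Bowen's theorem on compact group extensions. Zero entropy is then imported from [B1].

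Positive entropy is imported from Butler's horseshoe theorem [B2] for unipotent $4\times4$ matrices, which builds on Butler and Gelfreich [BG]. That theorem uses normally hyperbolic invariant manifolds, a Melnikov integral, and a scattering problem solved with hypergeometric and Gamma functions.

**What is new.** The proofs below use none of these tools or results. They need only the equations of motion, calculus, and the elementary properties of entropy listed in Section 2. The main new step is the identity in Lemma 1.

The statements are also stronger. Theorem A drops rationality. Theorem B covers every sufficiently high energy, and its lower bound has the best possible order, $E^{1/4}$ (Section 5). The cost is dimension: our example has dimension 525 and Epstein's has dimension 5. We prove his existence theorem in full, but say nothing about his particular example.

**Borrowed ideas.**

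- The form of the equations in Section 3 is standard; see Eberlein [Eb] and Ovando and Subils [OS]. So is bounding entropy by Lipschitz constants [KH, §3.2].
- Lemma 1 adapts Mañé's device [M] of realizing a vector field on the zero section of a cotangent bundle. The link between nilpotent groups and polynomial Hamiltonians that motivates it appears in [MSS, BLP].
- Tao [T] and Torres de Lizaur [TL] embedded prescribed dynamics in the Euler equations of fluids. The use of Fourier modes in Lemma 2 is taken from [TL].
- Lemma 3 is a standard crossing argument, as in Kennedy and Yorke [KY].

## 2. Preliminaries

Left translation identifies $T^*M$ with $M\times\mathfrak g^*$. Choosing a left-invariant metric amounts to choosing a positive definite quadratic form $H$ on $\mathfrak g^*$. At a point $(\gamma,\lambda)$, the twisted symplectic form takes two tangent vectors $(\xi,\alpha),(\xi',\alpha')\in\mathfrak g\oplus\mathfrak g^*$ to
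$$\alpha'(\xi)-\alpha(\xi')+\lambda([\xi,\xi'])+\sigma(\xi,\xi').$$
Hamilton's equations are therefore $\gamma^{-1}\dot\gamma=\xi$, where $\xi=dH_\lambda\in\mathfrak g$, together with the *Euler equation*
$$\dot\lambda(\xi')=\lambda([\xi,\xi'])+\sigma(\xi,\xi')\qquad\text{for all }\xi'\in\mathfrak g. \tag{1}$$
The Euler equation does not involve $\gamma$.

For a flow on a compact metric space, a set is *$(T,\varepsilon)$-separated* if the orbits of any two of its points are more than $\varepsilon$ apart at some time in $[0,T]$. If $N(T,\varepsilon)$ is the largest size of such a set, then
$$h_{\rm top}=\lim_{\varepsilon\to0}\limsup_{T\to\infty}\tfrac1T\log N(T,\varepsilon).$$
This equals the entropy of the time-one map. Entropy does not increase on passing to a closed invariant subset or to a factor. Speeding up a flow by a factor $r>0$ multiplies its entropy by $r$. See [KH, §3.1].

## 3. Proof of Theorem A

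Identify $\mathfrak g^*$ with $\mathfrak g$ by the metric, so that $\lambda=\xi$. Let $P$ be the orthogonal projection onto $\mathfrak z=[\mathfrak g,\mathfrak g]$. Define skew-symmetric operators $j(z)$, for $z\in\mathfrak z$, and $F$ by
$$\langle j(z)\xi,\xi'\rangle=\langle z,[\xi,\xi']\rangle,\qquad \langle F\xi,\xi'\rangle=\sigma(\xi,\xi').$$
Since $\mathfrak z$ is central, $Pj(z)=0$. The hypothesis says that $PF=0$. Equation (1) becomes $\dot\xi=(j(P\xi)+F)\xi$.

Consider a family of orbits in the compact manifold $\Sigma=\{H=E\}$, with parameter $s$. Its variation has components $v=\partial_s\xi$ and $\eta=\gamma^{-1}\partial_s\gamma$. Differentiating the Euler equation, and using the Maurer–Cartan identity $\partial_s\xi-\partial_t\eta=[\xi,\eta]$, gives
$$\dot v=(j(P\xi)+F)v+j(Pv)\xi,\qquad \dot\eta=v-[\xi,\eta]. \tag{2}$$
Suppose that $|v(0)|,|\eta(0)|\le1$. The following bounds, for $t\ge0$, are uniform on $\Sigma$.

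1. Applying $P$ to the first equation shows that $Pv$ is constant. Hence $j(Pv)\xi$ is bounded.
2. The operator $j(P\xi)+F$ is skew-symmetric, so it does not contribute to the growth of $|v|$. Hence $|v|=O(1+t)$.
3. Modulo $\mathfrak z$ we have $\dot\eta=v$, so $|\eta-P\eta|=O((1+t)^2)$.
4. Since $[\xi,\eta]=[\xi,\eta-P\eta]$, one more integration gives $|\eta|=O((1+t)^3)$.

Thus, for $0\le t\le T$, the time-$t$ map of $\Sigma$ has Lipschitz constant at most $L=C(1+T)^3$. The points of a $(T,\varepsilon)$-separated set are at least $\varepsilon/L$ apart, so there are $O((L/\varepsilon)^{\dim\Sigma})$ of them. This bound is polynomial in $T$, so $h(E)=0$.

Finally, suppose that $\sigma=d\alpha$ on $M$, and take left-invariant fields $X\in\mathfrak g$ and $Z\in\mathfrak z$. They commute, so the constant $\sigma(X,Z)$ equals $X(\alpha(Z))-Z(\alpha(X))$. They also preserve Haar volume, so this constant has integral zero over $M$ and vanishes. ∎

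## 4. Proof of Theorem B

### 4.1. Quadratic equations inside the Euler equation

Let $\mathrm{Sym}_n$ be the space of real symmetric $n\times n$ matrices. Give $G=\mathbb R^n\times \mathrm{Sym}_n\times\mathbb R^n$ the product
$$(u,S,w)(u',S',w')=(u+u',\ S+S',\ w+w'+S'u).$$
This is a 2-step nilpotent group. Its integer points form a discrete cocompact subgroup $\Gamma$. Put $M_n=\Gamma\backslash G$.

For $\xi=(u,S,w)$ and $\xi'=(u',S',w')$ in $\mathfrak g$, the bracket and our magnetic field are
$$[\xi,\xi']=(0,\,0,\,S'u-Su'),\qquad \sigma(\xi,\xi')=u\cdot w'-u'\cdot w .$$
The form $\sigma$ is closed: the cyclic sum of $\sigma([\xi,\xi'],\xi'')=u''\cdot(Su'-S'u)$ vanishes because the matrices are symmetric.

Write $\lambda\in\mathfrak g^*$ as $(p,Q,q)\in\mathbb R^n\times\mathrm{Sym}_n\times\mathbb R^n$, where
$$\lambda(u,S,w)=p\cdot u+\tfrac12\operatorname{tr}(QS)+q\cdot w .$$
The right side of (1) is $q\cdot(S'u-Su')+u\cdot w'-u'\cdot w$. Comparing the coefficients of $u'$, $S'$ and $w'$ turns (1) into
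$$\dot p=-Sq-w,\qquad \dot Q=uq^{\mathsf T}+qu^{\mathsf T},\qquad \dot q=u,\qquad\text{where }(u,S,w)=dH_\lambda. \tag{3}$$

**Lemma 1.** *Let $B:\mathrm{Sym}_n\to\mathbb R^n$ be linear with $B(I)=0$. Give $M_n$ the metric defined by*
$$H(p,Q,q)=C|p|^2+p\cdot B(Q)+\tfrac14\operatorname{tr}(Q^2)+\tfrac12|q|^2,$$
*where $C$ is large enough to make $H$ positive definite. If $q(t)$ solves $\dot q=B(qq^{\mathsf T})$ and has constant length $r$, then*
$$\lambda=\big(0,\ \ qq^{\mathsf T}-(1+r^2)I,\ \ q\big)$$
*solves the Euler equation. Its energy is*
$$E_n(r)=\tfrac14\big(n(1+r^2)^2-r^4\big).$$

*Proof.* At $p=0$ we have $dH_\lambda=(B(Q),Q,q)$. Along the given curve, $B(Q)=B(qq^{\mathsf T})=\dot q$, because $B(I)=0$. So $(u,S,w)=(\dot q,Q,q)$, and the last two equations in (3) hold. The first holds because $Qq=r^2q-(1+r^2)q=-q$.

For the energy, use $\operatorname{tr}(Q^2)=r^4-2r^2(1+r^2)+n(1+r^2)^2$. ∎

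The idea behind the formula is this. When $Q=qq^{\mathsf T}-cI$, the Hamiltonian is $C|p|^2+p\cdot B(qq^{\mathsf T})$ plus a potential that depends only on $|q|$. The choice $c=1+r^2$ makes that potential critical on the sphere $|q|=r$.

### 4.2. Torus flows are quadratic

Let $V$ be a vector field on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ whose components are trigonometric polynomials, and let $f_t$ be its flow. Choose a finite set $K\subset\mathbb Z^d$ that contains $0$, generates $\mathbb Z^d$, and contains every frequency of $V$ up to sign. Put $n=2|K|$.

**Lemma 2.** *There is a left-invariant metric on $M_n$ such that, with the field $\sigma$ above,*
$$h(E_n(r))\ge r\,h_{\rm top}(f)\qquad\text{for all } r>0.$$

*Proof.* Since $K$ generates $\mathbb Z^d$, the map
$$\psi(\theta)=|K|^{-1/2}\,(e^{ik\cdot\theta})_{k\in K}$$
embeds $\mathbb T^d$ in the unit sphere of $\mathbb C^K=\mathbb R^n$. Each component of $V$ is a linear combination of the real coordinates $\psi_1,\dots,\psi_n$. Along an orbit of $V$ we have $\frac{d}{dt}e^{ik\cdot\theta}=i(k\cdot V)e^{ik\cdot\theta}$. Hence there are fixed vectors $b_{lm}\in\mathbb R^n$ such that, along every orbit,
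$$\dot\psi=\sum_{l,m}\psi_l\psi_m\,b_{lm}.$$

One real coordinate, the imaginary part of the entry $k=0$, vanishes identically. Call it $\psi_1$. We may then choose $b_{11}$ freely, and we choose it so that $\sum_l b_{ll}=0$. The linear map $B(Q)=\sum_{l,m}Q_{lm}b_{lm}$ now satisfies $B(I)=0$ and $\dot\psi=B(\psi\psi^{\mathsf T})$.

Use the metric of Lemma 1. For every $r>0$ and $\theta\in\mathbb T^d$, the curve $q(t)=r\psi(f_{rt}\theta)$ satisfies $|q|=r$ and $\dot q=B(qq^{\mathsf T})$. By Lemma 1, these curves give an invariant torus $\Lambda_r\subset\mathfrak g^*$ of energy $E_n(r)$, on which the Euler flow is conjugate to $f_{rt}$.

The set $M_n\times\Lambda_r$ is a compact invariant subset of $\{H=E_n(r)\}$. Projection to $\Lambda_r$ exhibits $f_{rt}$ as a factor of the magnetic flow on this set. ∎

### 4.3. A torus flow with positive entropy

**Lemma 3.** *The flow on $\mathbb T^3$ defined by*
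$$\dot x=(1-\sin\tau)^3\cos y,\qquad \dot y=(1+\sin\tau)^3\cos x,\qquad \dot\tau=1 \tag{4}$$
*has entropy at least $(\log2)/\pi$.*

*Proof.* Take $\tau=t$ and lift $(x,y)$ to $\mathbb R^2$. We have
$$\int_0^\pi(1-\sin t)^3dt=\frac{5\pi}2-\frac{22}3<\frac\pi6,\qquad
\int_0^\pi(1+\sin t)^3dt=\frac{5\pi}2+\frac{22}3>4\pi .$$
The first inequality is equivalent to $\pi<22/7$.

A *horizontal crossing* is a path in the square $[-\pi,\pi]^2$ that joins its left and right sides. A *vertical crossing* is a path in the square that joins its top and bottom. Put $A_+=[\pi/6,5\pi/6]$ and $A_-=-A_+$.

*Claim. For either sign, every horizontal crossing has a subpath in $\{x\in A_\pm\}$ that is carried to a vertical crossing as $t$ runs from $0$ to $\pi$.*

First take a subpath in $\{x\in A_\pm\}$ that joins $|x|=\pi/6$ to $|x|=5\pi/6$. For $0\le t\le\pi$, the coordinate $x$ moves by less than $\pi/6$. This has three consequences.

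- The whole subpath stays in the strip $|x|<\pi$.
- The endpoint starting at $|x|=\pi/6$ keeps $\cos x\ge\frac12$. Its $y$-coordinate increases by more than $2\pi$, so it ends above the square.
- The endpoint starting at $|x|=5\pi/6$ keeps $\cos x\le-\frac12$, so it likewise ends below the square.

By the intermediate value theorem, the image contains a vertical crossing. This proves the claim.

Shifting $t$ by $\pi$ exchanges the roles of $x$ and $y$ in (4). So for $\pi\le t\le2\pi$, every vertical crossing has a subpath in $\{y\in A_\pm\}$ that is carried to a horizontal crossing, and so on.

Now fix any signs $s_0,\dots,s_{N-1}$. Start from a horizontal crossing and pass to a subpath $N$ times. We obtain an orbit with $x(k\pi)\in A_{s_k}$ for even $k<N$, and $y(k\pi)\in A_{s_k}$ for odd $k<N$. In $\mathbb R/2\pi\mathbb Z$, the distance between $A_+$ and $A_-$ is $\pi/3>1$. The $2^N$ choices of signs therefore give an $(N\pi,1)$-separated set of size $2^N$. ∎

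### 4.4. Conclusion

Apply Lemma 2 to the flow (4), with
$$K=\{0\}\cup\{(1,0,m),\,(0,1,m): m\in\mathbb Z,\ |m|\le3\}.$$
Here $|K|=15$, so $n=30$ and $\dim M_n=2n+n(n+1)/2=525$.

The function $E_{30}(r)$ increases from $15/2$ to $\infty$. Hence every $E>15/2$ equals $E_{30}(r)$ for some $r>0$. Since $E\le\frac{15}2(1+r^2)^2$, we have $r^2\ge\sqrt{2E/15}-1$. Lemmas 2 and 3 give $h(E)\ge r(\log 2)/\pi$, which proves Theorem B. ∎

## 5. The order $E^{1/4}$ is optimal

This section is not needed for Theorems A and B.

**Proposition.** *Every left-invariant magnetic system on a 2-step nilmanifold satisfies $h(E)=O(E^{1/4})$.*

*Proof.* Use the notation of Section 3 and put $\beta=\|PF\|$. By Theorem A we may assume that $\beta>0$. Choose $\kappa>0$ with $\|j(z)\|\le\kappa|z|$, and put $a=\kappa\sqrt{2E}$. Equation (2) gives
$$|v(t)|\le|v(0)|+a\int_0^t|Pv|,\qquad |Pv(t)|\le|Pv(0)|+\beta\int_0^t|v| .$$
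Grönwall's inequality, applied to $\sqrt\beta\,|v|+\sqrt a\,|Pv|$, yields $|v|=O(e^{t\sqrt{a\beta}})$. The two integrations in steps 3 and 4 of Section 3 give the same bound for $\eta$. Counting separated sets as before,
$$h(E)\le(2\dim M-1)\sqrt{\kappa\beta}\,(2E)^{1/4}. \qquad ∎$$

## References

[B1] L. T. Butler, *Integrable geodesic flows with wild first integrals: the case of two-step nilmanifolds*, Ergodic Theory Dynam. Systems 23 (2003).

[B2] L. T. Butler, *Positive-entropy Hamiltonian systems on nilmanifolds via scattering*, arXiv:1402.2122.

[BG] L. T. Butler and V. Gelfreich, *Positive-entropy geodesic flows on nilmanifolds*, arXiv:0709.4646.

[BLP] A. Bravo-Doddoli, E. Le Donne and N. Paddeu, *Symplectic reduction of the sub-Riemannian geodesic flow for metabelian nilpotent groups*, arXiv:2211.05846.

[E] J. Epstein, *Topological entropy of left-invariant magnetic flows on 2-step nilmanifolds*, arXiv:1512.02612.

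[Eb] P. Eberlein, *Geometry of 2-step nilpotent groups with a left invariant metric*, Ann. Sci. École Norm. Sup. 27 (1994).

[KH] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[KY] J. Kennedy and J. A. Yorke, *Topological horseshoes*, Trans. Amer. Math. Soc. 353 (2001).

[M] R. Mañé, *On the minimizing measures of Lagrangian dynamical systems*, Nonlinearity 5 (1992).

[MSS] R. Montgomery, M. Shapiro and A. Stolin, *Chaotic geodesics in Carnot groups*, arXiv:dg-ga/9704013.

[OS] G. P. Ovando and M. Subils, *Magnetic trajectories on 2-step nilmanifolds*, J. Geom. Anal. 33 (2023), Paper 186.

[T] T. Tao, *On the universality of the incompressible Euler equation on compact manifolds*, Discrete Contin. Dyn. Syst. 38 (2018).

[TL] F. Torres de Lizaur, *Chaos in the incompressible Euler equation on manifolds of high dimension*, arXiv:2104.00647.
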